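\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[sort]{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eR}{\overline{\mathbb{R}}_+}

\title{Nonbossy Auctions via Revealed Preference:\\
A Short Proof of the Posted-Price and Decision-List Characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the characterization, due to Paes Leme, Schneider and Zhang, of single-parameter mechanisms that are primarily incentive compatible, individually rational, and nonbossy.
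Under any feasibility constraint, such a mechanism is an order-oblivious decision list with exceptions.
With a single item, it is a sequential posted-price mechanism.
Our proof rests on an elementary lemma that merges two valuation profiles into a third.
Given this lemma, the exception lists can be written down by a formula, and the order of the offers can be found by repeatedly removing the winner.
Neither the decision tree nor the cycle analysis of the original proof is needed.
\end{abstract}

\section{Introduction}

A truthful mechanism ensures that no bidder gains by lying, but it may leave room for lies that cost the liar nothing.
The runner-up in a second-price auction, for instance, decides what the winner pays.
She can make the bill smaller for a friend or larger for a rival, and leave empty-handed either way.
A seller who offers the item to one bidder after another at fixed prices gives her no such opportunity: the only way to affect anyone else is to change one's own answer to the offer.

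\citet{psz} (henceforth PSZ) show that this example is essentially the only one.
They consider agents who use hidden secondary goals to choose among reports that are equally good for themselves, and observe that a mechanism withstands all such goals exactly when it is truthful and \emph{nonbossy}.
They then prove that an individually rational single-item auction with these properties must be a sequential posted-price mechanism.
They deduce this from a theorem covering arbitrary feasibility constraints, in which posted prices are replaced by \emph{decision lists with exceptions}.

The proof of these results has several stages.
One induction shows that payments depend only on the outcome, and another shows that the mechanism chooses consistently between any two outcomes.
A decision tree is then built recursively from maximal sets of outcomes, proved correct, flattened, and merged into a list.
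For a single item, the list is normalized and used to define a domination relation on the agents, which is shown to have no cycles of length two or three.
This leads us to ask:
\begin{quote}
    \em Can the decision list, and the order of the offers, be read directly off the mechanism?
\end{quote}

\subsection{Our Results}

\paragraph{Merging two profiles.}
Our only tool compares the behavior of a mechanism at two valuation profiles.
Suppose every agent who wins at just one of them would also accept her price at the other.
We show that the mechanism must then do the same thing at both (Lemma~\ref{lem:merge}).
This one statement replaces both inductions above.
It gives fixed prices for each outcome, together with the weak axiom of revealed preference: if each of two profiles can afford the outcome chosen at the other, then the two outcomes coincide.

\paragraph{Characterizing nonbossy mechanisms.}
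Each characterization now takes one paragraph, and neither depends on the other.
For a single item (Theorem~\ref{thm:item}, which is Theorem~4 of PSZ), we let everyone bid high and remove the winners one at a time; the order of removal is the order of the offers.
For a general feasibility constraint (Theorem~\ref{thm:list}, which is Theorem~5 of PSZ), we take the exceptions of an outcome to be the other outcomes that are never affordable when it is chosen.
We also prove the criterion of PSZ for a decision list to be truthful, so that both characterizations are obtained in their if-and-only-if form.

The theorems are those of PSZ, and our contribution is the proof, which uses no outside result.
We do not revisit their results on other valuation domains, or their variant in which agents may be indifferent.

\subsection{Related Work}

\paragraph{The original proof.}
We take the model and the statements from PSZ, and our argument has several points of contact with theirs.
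Corollary~\ref{cor:warp} consists of the single-parameter case of their Theorem~2 and of their consistency lemma (Lemma~3).
The profile used to prove Lemma~\ref{lem:merge} combines the auxiliary profiles in their two proofs.
When PSZ merge the nodes of their tree, they check that no second outcome can be selected; we observe that a check of this kind suffices by itself, with no tree, once the exception lists are defined by formula~\eqref{eq:E}.
Finally, the chain of profiles in our single-item proof resembles a branch of their tree, although they do not use the tree in this way.
We know of no other proof of the decision-list theorem.

\paragraph{Nonbossiness, monotonicity, and revealed preference.}
Nonbossiness goes back to \citet{satterthwaite1981}, and is surveyed by \citet{thomson2016}.
It is standard that strategyproofness and nonbossiness yield monotonicity in the sense of \citet{maskin1999}, by changing one report at a time \citep{svensson1999,papai2000}; we use this device in Section~\ref{sec:merge}.
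Recovering a priority order from a profile at which all agents compete is also familiar from the work of \citet{svensson1999} on serial dictatorships.
That nonbossiness ties payments to allocations was shown by \citet{schummer2000} for assignment problems, and by \citet{yoon2021}, under further assumptions, for double auctions.
The weak axiom is due to \citet{samuelson1938}.
\citet{mishra2014} characterize single-item auctions through rationalizability, for a version of nonbossiness that ignores payments.

\paragraph{Other routes to posted prices.}
Sequential and priority mechanisms have been characterized through group strategyproofness with a tiebreaking condition \citep{juarez2013}, through pairwise strategyproofness \citep{shinozaki2022}, and through axioms that include consistency across populations \citep{klaus2020}.
These results start from different hypotheses, and we do not rely on them.

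\section{Preliminaries}

\subsection{Valuations, Outcomes, and Mechanisms}

There are $n$ agents and an arbitrary set $\cO \subseteq \{0,1\}^n$ of feasible outcomes.
In outcome $o$, agent $i$ \emph{wins} an item if $o_i = 1$, and \emph{loses} otherwise.
An agent with value $x \ge 0$ who pays $r$ has utility $x o_i - r$.
Her \emph{type} is $x_+$ if she breaks utility ties in favor of winning, and $x_-$ if she breaks them in favor of losing.
Each type thus has a strict preference over the pairs $(o_i, r)$.

Let $\eR$ be the set of types.
We order types and nonnegative reals together by $x_- < x < x_+ < y_-$ for $x < y$.
A type $t$ \emph{accepts} a price $r \in \bR_+$ if $t > r$, that is, if it prefers $(1, r)$ to $(0,0)$.
Otherwise it \emph{rejects} $r$, and strictly prefers $(0,0)$.
The lowest type that accepts $r$ is $r_+$, and the type $0_-$ rejects every price.

A \emph{profile} is an element of $\cV = (\eR)^n$.
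A (deterministic, direct) \emph{mechanism} $M = (f, p)$ assigns to each profile $v$ an outcome $f(v) \in \cO$ and payments $p(v) \in \bR_+^n$.
We write $M(v) = (f(v), p(v))$ and $M_i(v) = (f_i(v), p_i(v))$.

\subsection{Incentives, Individual Rationality, and Nonbossiness}

\begin{definition}[Primary Incentive Compatibility (PIC)]
$M$ is PIC if for all $i$, $v$ and $v_i'$, type $v_i$ weakly prefers $M_i(v)$ to $M_i(v_i', v_{-i})$.
\end{definition}

\begin{definition}[Individual Rationality (IR)]
$M$ is IR if for all $i$ and $v$, type $v_i$ weakly prefers $M_i(v)$ to $(0,0)$.
Equivalently, every loser pays $0$ and every winner accepts the price she is charged.\footnote{
PSZ state IR as nonnegative utility, but use it in the form given here.
For PIC mechanisms, the two differ only in whether a free item may be forced on type $0_-$, and the characterizations are false if it may.
Appendix~\ref{app:ties} explains this, and also treats the weaker reading.}
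\end{definition}

\begin{definition}[Nonbossiness (NB)]
$M$ is NB if for all $i$, $v$ and $v_i'$, the equality $M_i(v_i', v_{-i}) = M_i(v)$ implies $M(v_i', v_{-i}) = M(v)$.
\end{definition}

We recall from PSZ (their Theorem~1) why these are the relevant properties.
Suppose an agent cares first about her own pair, and then, according to an arbitrary ordering, about the pairs of the others.
Under PIC and NB, a lie either worsens her own pair or changes nothing, so truth is dominant.
If PIC fails, some lie improves her own pair.
If NB fails, some lie changes only the pairs of the others, and some ordering favors that change.
So truth is dominant for all secondary goals exactly when $M$ is PIC and NB.

\section{A Merging Lemma for Nonbossy Mechanisms}
\label{sec:merge}

Throughout this section, $M = (f,p)$ is PIC, IR and NB.
We first consider a change in one report.

\begin{lemma}
\label{lem:one}
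Let $v' = (v_i', v_{-i})$.
Then $M(v') = M(v)$ in each of the following cases:
\begin{itemize}
    \item[(a)] $i$ wins at $v$, and $v_i' > p_i(v)$;
    \item[(b)] $i$ loses at $v$, and $v_i' \le v_i$.
\end{itemize}
\end{lemma}

\begin{proof}
By NB, it is enough to show $M_i(v') = M_i(v)$.
In case (a), type $v_i'$ can win at price $p_i(v)$ by reporting $v_i$, and prefers this to losing, so $i$ wins at $v'$.
The two prices are equal, since otherwise the type paying more would imitate the other.
In case (b), if $i$ won at $v'$, then $v_i \ge v_i' > p_i(v')$ by IR, and (a) would make her win at $v$.
So she loses, and pays $0$, at both profiles.
\end{proof}

\begin{lemma}[Merging]
\label{lem:merge}
Let $v, w \in \cV$.
Suppose that $w_i > p_i(v)$ for every $i$ who wins at $v$ but not at $w$, and that $v_i > p_i(w)$ for every $i$ who wins at $w$ but not at $v$.
Then $M(v) = M(w)$.
\end{lemma}

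\begin{proof}
Define a profile $u$ by
\[
    u_i =
    \begin{cases}
        \max\{v_i, w_i\} & \text{if $i$ wins at both $v$ and $w$,} \\
        \min\{v_i, w_i\} & \text{otherwise.}
    \end{cases}
\]
Every winner $i$ at $v$ has $u_i > p_i(v)$, by IR and the hypothesis.
Every loser $i$ at $v$ has $u_i \le v_i$.
Starting from $v$, replace $v_i$ by $u_i$ for $i = 1, \dots, n$ in turn.
By Lemma~\ref{lem:one}, no step changes the outcome or the payments, so $M(u) = M(v)$.
By symmetry, $M(u) = M(w)$.
\end{proof}

\paragraph{Prices and revealed preference.}
If $f(v) = f(w)$, the hypothesis of Lemma~\ref{lem:merge} is vacuous, so $p(v) = p(w)$.
We may therefore write $q(o)$ for the payment vector that accompanies outcome $o$, setting $q(o) = 0$ if $o$ is never chosen.
A profile $v$ \emph{satisfies} $o$ if $v_i > q_i(o)$ for every $i$ with $o_i = 1$.
By IR, every $v$ satisfies $f(v)$.
If $v$ satisfies $f(w)$ and $w$ satisfies $f(v)$, then the hypothesis of Lemma~\ref{lem:merge} holds again.
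We have shown the following.

\begin{corollary}
\label{cor:warp}
For all $v$, we have $p(v) = q(f(v))$.
Moreover, if $v$ satisfies $f(w)$ and $w$ satisfies $f(v)$, then $f(v) = f(w)$.
\end{corollary}

\section{Full Characterizations in Single-Parameter Environments}

\paragraph{The single-item characterization.}
Let $\cO = \{o \in \{0,1\}^n \mid \sum_i o_i \le 1\}$.
A \emph{sequential posted-price mechanism} fixes an order of the agents and a price in $\bR_+ \cup \{\infty\}$ for each, where no type accepts $\infty$.
The first agent whose report accepts her price wins and pays that price, and the others pay nothing.
If nobody accepts, the item is unsold.

\begin{theorem}
\label{thm:item}
A single-item mechanism is PIC, IR and NB if and only if it is a sequential posted-price mechanism.
\end{theorem}

\begin{proof}
Let $M$ be PIC, IR and NB, and let $q_i$ be the price of agent $i$ in the outcome where she wins.
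Start from a profile $u^1$ with $u^1_i > q_i$ for all $i$.
As long as $u^k$ has a winner, call her $i_k$, and obtain $u^{k+1}$ by resetting her report to $0_-$.
Type $0_-$ never wins, so the agents $i_k$ are distinct, and we reach a profile $u^{m+1}$ with no winner.

Given $v$, let $k$ be the first index such that $v$ satisfies $f(u^k)$; it exists because every profile satisfies $f(u^{m+1})$.
Agents $i_1, \dots, i_{k-1}$ reject their prices at $v$, so none of them wins at $v$.
All other agents accept their prices at $u^k$.
Hence $u^k$ satisfies $f(v)$, and Corollary~\ref{cor:warp} gives $f(v) = f(u^k)$.
Thus $M$ offers $q_{i_1}, \dots, q_{i_m}$ to $i_1, \dots, i_m$ in this order, and $\infty$ to everyone else.

Conversely, a sequential posted-price mechanism is IR by definition.
Fix $v_{-i}$.
If an earlier agent accepts, the report of $i$ has no effect.
Otherwise $i$ wins exactly when her report accepts her price, and the report matters in no other way.
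This gives PIC and NB.
\end{proof}

\paragraph{The general characterization via decision lists.}
Now let $\cO$ be arbitrary.
A \emph{decision list with exceptions} gives each $o \in \cO$ a price vector $q(o) \in \bR_+^n$, with $q_i(o) = 0$ whenever $o_i = 0$, and an \emph{exception list} $E(o) \subseteq \cO$.
Satisfaction is defined from these prices as before.
Call $o$ \emph{eligible} at $v$ if $v$ satisfies $o$ and satisfies no member of $E(o)$.
The list goes through $\cO$ in a fixed order, selects the first eligible outcome $o$, and charges $q(o)$.
It is \emph{order-oblivious} if exactly one outcome is eligible at each profile, in which case every order gives the same mechanism.

\begin{theorem}
\label{thm:list}
Every PIC, IR and NB mechanism $M = (f,p)$ is an order-oblivious decision list with exceptions.
One may take the prices of Corollary~\ref{cor:warp} and the exception lists
\begin{equation}
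\label{eq:E}
    E(o) = \{ o' \in \cO \setminus \{o\} \mid \text{no profile $w$ with $f(w) = o$ satisfies $o'$} \}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $v$.
It satisfies $f(v)$ by IR, and it satisfies no member of $E(f(v))$ by~\eqref{eq:E}, so $f(v)$ is eligible.
Suppose some $o \ne f(v)$ is also eligible.
Since $v$ satisfies $f(v)$, we have $f(v) \notin E(o)$, so some $w$ with $f(w) = o$ satisfies $f(v)$.
But $v$ satisfies $o = f(w)$, and Corollary~\ref{cor:warp} gives $f(v) = o$, a contradiction.
\end{proof}

\paragraph{Computing the exception lists.}
Each entry of~\eqref{eq:E} is decided by one evaluation of $f$.
For $o \ne o'$, let $z$ be the coordinatewise lowest profile that satisfies both outcomes.
Then $o' \notin E(o)$ if and only if $f(z) = o$.
For the ``if'' direction, take $w = z$ in~\eqref{eq:E}.
For the other, let $w$ satisfy $o'$ with $f(w) = o$.
Then $w \ge z$, so $w$ satisfies $f(z)$, and Corollary~\ref{cor:warp} gives $f(z) = o$.

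\begin{example}
The following mechanism appears in PSZ.
There are three agents, and every winner pays $1$.
If exactly two agents accept this price, only one of them wins: $1$ beats $2$, $2$ beats $3$, and $3$ beats $1$.
Otherwise all agents who accept win.
Among the five outcomes that occur, formula~\eqref{eq:E} gives
\[
    E(100) = \{111, 001\}, \qquad E(010) = \{111, 100\}, \qquad E(001) = \{111, 010\},
\]
while $E(111)$ is empty and $E(000)$ contains the other four.
The pairwise comparisons are cyclic, so Corollary~\ref{cor:warp} cannot in general be strengthened to a ranking of the outcomes.
\end{example}

\paragraph{Which decision lists are PIC, IR and NB.}
It remains to say which lists arise.
Condition (iii) below is the criterion in Lemma~1 of PSZ, and (ii) is a plainer form of it.
The proof is in Appendix~\ref{app:proofs}.

\begin{lemma}
\label{lem:converse}
For an order-oblivious decision list with exceptions, the following are equivalent:
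\begin{itemize}
    \item[(i)] The induced mechanism is PIC, IR and NB.
    \item[(ii)] For every $i$ and $v_{-i}$, at most one outcome with $o_i = 1$ is selected as $v_i$ varies.
    \item[(iii)] For every $i$ and every profile $u$, there is at most one outcome $o$ with $o_i = 1$ such that $u$ satisfies $o$, and $u$ satisfies no $o' \in E(o)$ with $q_i(o') \le q_i(o)$.
\end{itemize}
\end{lemma}

Together with Theorem~\ref{thm:list}, this gives Corollary~1 of PSZ.

\begin{corollary}
For any $\cO \subseteq \{0,1\}^n$, the PIC, IR and NB mechanisms are exactly the order-oblivious decision lists with exceptions that satisfy (ii), or equivalently (iii).
\end{corollary}

\appendix

\section{Individual Rationality and Tiebreaking}
\label{app:ties}

Call a mechanism \emph{weakly IR} if truthful agents always have nonnegative utility.
This is the wording of Definition~1 in PSZ.
Their proof of the decision-list theorem uses IR to conclude that $v$ satisfies $f(v)$, which is our definition.

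The stronger reading cannot be avoided.
The mechanism that always gives agent $1$ the item for free is PIC, NB and weakly IR.
Yet it serves type $0_-$, which no sequential posted-price mechanism or decision list does.
More generally, every sequential posted-price mechanism and every decision list is IR in our sense.
So Theorems~\ref{thm:item} and~\ref{thm:list} cover all mechanisms for which their conclusions can hold.
Under the weaker reading, our proofs still apply away from the type $0_-$.

\begin{proposition}
Let $M$ be PIC, NB and weakly IR, and let $\cV'$ be the set of profiles with no entry $0_-$.
On $\cV'$, the mechanism $M$ is an order-oblivious decision list with exceptions and, in the single-item setting, a sequential posted-price mechanism.
\end{proposition}

\begin{proof}
By weak IR, losers pay $0$.
Suppose $i$ wins at $v$ at a price $r$ that she rejects, so that $v_i = r_-$ by weak IR.
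She prefers losing, so by PIC she also wins when she reports $0_-$, and by weak IR she then pays $0$.
PIC now forces $r = 0$, so $v_i = 0_-$.
Hence $M$ is IR on $\cV'$.

The proofs in Section~\ref{sec:merge} only form profiles whose entries come from the given ones.
They therefore remain valid with $\cV'$ in place of $\cV$, as does the proof of Theorem~\ref{thm:list}.
In the proof of Theorem~\ref{thm:item}, reset each winner to $0_+$ instead of $0_-$, and stop as soon as there is no winner or the winner's price is $0$.
An agent who has been reset has a positive price and cannot win again, so the process stops.
Its last outcome is satisfied by every profile in $\cV'$, and the argument that $f(v) = f(u^k)$ is unchanged.
\end{proof}

\section{Omitted Proofs}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:converse}}

\begin{proof}
Fix $i$ and $v_{-i}$, and let $g(t)$ be the outcome selected at $(t, v_{-i})$.
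Lowering a report cannot cause an exception to become satisfied.
Therefore:
\begin{equation}
\label{eq:lower}
    \text{if $g(t) = o$, $s \le t$, and $(s, v_{-i})$ satisfies $o$, then $g(s) = o$.}
\end{equation}
This has two consequences.
First, the reports at which $i$ loses form an initial segment of $\eR$, on which $g$ is constant.
Second, an outcome $o$ with $o_i = 1$ is a value of $g$ if and only if $g(q_i(o)_+) = o$.

(i) $\Rightarrow$ (ii).
If $i$ wins with two reports, the higher one accepts the price charged to the lower one.
By Lemma~\ref{lem:one}(a), they give the same outcome.

(ii) $\Rightarrow$ (i).
Every decision list is IR.
If $i$ never wins, $g$ is constant.
Otherwise, let $o$ be the unique value of $g$ in which she wins.
The report $q_i(o)_+$ wins, so every losing report lies below it, and every winning report accepts $q_i(o)$.
Thus $i$ wins exactly when her report accepts $q_i(o)$, and the outcome and payments depend only on whether she wins.
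This gives PIC and NB.

(ii) $\Leftrightarrow$ (iii).
Let $u_{-i} = v_{-i}$, and let $o$ be an outcome with $o_i = 1$ that $u$ satisfies.
The outcomes satisfied by $(q_i(o)_+, v_{-i})$ are exactly those $o'$ that are satisfied by $u$ and have $q_i(o') \le q_i(o)$.
So $o$ is counted in (iii) exactly when $g(q_i(o)_+) = o$, that is, exactly when $o$ is a value of $g$.
Hence (ii) implies (iii).
For the converse, take $u_i$ above all prices, so that $u$ satisfies every value of $g$.
\end{proof}

\begin{thebibliography}{13}

\bibitem[Juarez(2013)]{juarez2013}
Ruben Juarez.
\newblock Group strategyproof cost sharing: The role of indifferences.
\newblock \emph{Games and Economic Behavior}, 82:218--239, 2013.

\bibitem[Klaus and Nichifor(2020)]{klaus2020}
Bettina Klaus and Alexandru Nichifor.
\newblock Serial dictatorship mechanisms with reservation prices.
\newblock \emph{Economic Theory}, 70:665--684, 2020.

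\bibitem[Maskin(1999)]{maskin1999}
Eric Maskin.
\newblock Nash equilibrium and welfare optimality.
\newblock \emph{The Review of Economic Studies}, 66(1):23--38, 1999.

\bibitem[Mishra and Quadir(2014)]{mishra2014}
Debasis Mishra and Abdul Quadir.
\newblock Non-bossy single object auctions.
\newblock \emph{Economic Theory Bulletin}, 2(1):93--110, 2014.

\bibitem[Paes~Leme et~al.(2023)Paes~Leme, Schneider, and Zhang]{psz}
Renato Paes~Leme, Jon Schneider, and Hanrui Zhang.
\newblock Nonbossy mechanisms: Mechanism design robust to secondary goals.
\newblock arXiv:2307.11967, 2023.
\newblock Statement numbers refer to the revised version.

\bibitem[P{\'a}pai(2000)]{papai2000}
Szilvia P{\'a}pai.
\newblock Strategyproof assignment by hierarchical exchange.
\newblock \emph{Econometrica}, 68(6):1403--1433, 2000.

\bibitem[Samuelson(1938)]{samuelson1938}
Paul~A. Samuelson.
\newblock A note on the pure theory of consumer's behaviour.
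\newblock \emph{Economica}, 5(17):61--71, 1938.

\bibitem[Satterthwaite and Sonnenschein(1981)]{satterthwaite1981}
Mark~A. Satterthwaite and Hugo Sonnenschein.
\newblock Strategy-proof allocation mechanisms at differentiable points.
\newblock \emph{The Review of Economic Studies}, 48(4):587--597, 1981.

\bibitem[Schummer(2000)]{schummer2000}
James Schummer.
\newblock Eliciting preferences to assign positions and compensation.
\newblock \emph{Games and Economic Behavior}, 30(2):293--318, 2000.

\bibitem[Shinozaki(2022)]{shinozaki2022}
Hiroki Shinozaki.
\newblock Characterizing pairwise strategy-proof rules in object allocation problems with money.
\newblock ISER Discussion Paper 1187, Osaka University, 2022.

\bibitem[Svensson(1999)]{svensson1999}
Lars-Gunnar Svensson.
\newblock Strategy-proof allocation of indivisible goods.
\newblock \emph{Social Choice and Welfare}, 16(4):557--567, 1999.

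\bibitem[Thomson(2016)]{thomson2016}
William Thomson.
\newblock Non-bossiness.
\newblock \emph{Social Choice and Welfare}, 47(3):665--696, 2016.

\bibitem[Yoon(2021)]{yoon2021}
Kiho Yoon.
\newblock Robust double auction mechanisms.
\newblock arXiv:2102.00669, 2021.

\end{thebibliography}

\end{document}
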